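\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\title[Regularity at an oblique free boundary]{The sharp contact angle condition for boundary regularity in conformally invariant variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\En}{\mathscr{E}}
\newcommand{\Gs}{\mathscr{G}}
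\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\Delta}
\newcommand{\db}{\bar\partial}
\newcommand{\aleq}{\lesssim}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Schikorra proved that solutions of Rivi\`ere's system with antisymmetric potential are H\"older continuous up to a free boundary at which they meet a support manifold orthogonally. We extend this theorem to oblique contact and obtain the optimal Sobolev exponents. As a consequence, all critical points of $\int \frac12|\nabla U|^2+U^*\lambda$ are $C^{1,\alpha}$ up to the free boundary, provided the quadratic form $|v|^2-|\lambda(\cdot,v)|^2$, computed on the support manifold, is definite. In particular, stationary $H$-surfaces which meet a closed support surface at a prescribed non-tangential angle are continuous up to the boundary.

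The condition is sharp. Whenever it fails, there are arbitrarily small uniform perturbations of $\lambda$ with discontinuous critical points. This happens even if the boundary condition is elliptic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $D\subset\R^2$ be a domain and $\mM\subset\R^N$ a manifold. By a theorem of Gr\"uter \cite{Grueter}, the natural conformally invariant energies with quadratic growth for maps $U:D\to\mM$ have the form
\begin{equation}\label{eq:energy}
 \En_\lambda(U)=\int_D\frac12|\nabla U|^2+U^*\lambda,
\end{equation}
where $\lambda$ is a two-form. For $\lambda=0$ the critical points are the harmonic maps. For $\mM=\R^3$ and $\lambda(v,w)=Q\cdot v\wedge w$ they solve the prescribed mean curvature equation
\[
 \lap U=2H(U)\,U_x\wedge U_y,\qquad 2H=\dv Q.
\]
The right-hand sides of these equations are a priori only integrable, and the main problem of the regularity theory is to show that a solution in $H^1$ is continuous. In the interior this was done by H\'elein \cite{Helein} for harmonic maps and by Bethuel \cite{Bethuel} for bounded Lipschitz $H$. Rivi\`ere \cite{Riviere} settled the general case by writing the Euler--Lagrange equation as
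\begin{equation}\label{eq:riv}
 \lap U=\Omega\cdot\nabla U,\qquad \Omega=(\Omega_1,\Omega_2)\in L^2(D,so(N)\otimes\R^2),
\end{equation}
and proving that all solutions of such a system are continuous. We will use the following quantitative form of his theorem.

\begin{theorem}[{Sharp--Topping \cite[Theorem 1.1]{Sharp-Topping}}]\label{th:interior}
Let $p\in(1,2)$. Every solution $U\in H^1(B(0,1),\R^N)$ of \eqref{eq:riv} belongs to $W^{2,p}_{loc}(B(0,1))$. There are $\eta,C>0$, depending only on $p$ and $N$, such that $\|\Omega\|_{L^2(B(0,1))}\le\eta$ implies
\[
 \|U\|_{W^{2,p}(B(0,1/2))}\le C\|U\|_{L^1(B(0,1))}.
\]
\end{theorem}

Continuous Dirichlet data for \eqref{eq:riv} were treated by M\"uller and Schikorra \cite{Mueller-Schikorra}. We are concerned with free boundaries, where the trace $u$ of $U$ is only required to lie in a support manifold $\mN$. After work of Scheven \cite{Scheven} on harmonic maps and of Sharp and Zhu \cite{Sharp-Zhu} on Dirac-harmonic maps, the following general result was obtained.

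\begin{theorem}[Schikorra \cite{Schikorra}]\label{th:schikorra}
Let $D$ be smoothly bounded and let $\mN\subset\R^N$ be a smooth closed manifold. If $U\in H^1(D,\R^N)$ solves \eqref{eq:riv}, and if $u\in\mN$ and $\partial_\nu U\perp T_u\mN$ on $\partial D$, then $U$ is H\"older continuous on $\overline D$.
\end{theorem}

The natural boundary condition of \eqref{eq:energy}, however, is not the orthogonal one. Let $\Pi(p)$ be the orthogonal projection onto $T_p\mN$, and define $\Lambda_\lambda(p)\in so(N)$ for $p\in\mN$ by
\[
 v\cdot\Lambda_\lambda(p)w=\lambda(p)\big(\Pi(p)v,\Pi(p)w\big).
\]
Then critical points satisfy, with $\Lambda=\Lambda_\lambda(u)$,
\begin{equation}\label{eq:bc}
 \partial_\nu U+\Lambda\,\partial_\tau u\perp T_u\mN .
\end{equation}
Here $\nu$ is the outer normal and $\tau$ the positively oriented tangent of $\partial D$. Theorem~\ref{th:schikorra} covers the case that $\lambda$ vanishes on $T\mN$, which is called the orthogonal angle condition in \cite{Schikorra}.

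For $H$-surfaces, \eqref{eq:bc} is Young's law: up to sign, the cosine of the contact angle is $Q\cdot{\bf n}$, where ${\bf n}$ is the unit normal of $\mN$. Continuity of stationary $H$-surfaces was proved for $Q\cdot{\bf n}=0$ by Gr\"uter, Hildebrandt and Nitsche \cite{GHN}. For $|Q\cdot{\bf n}|<1$, M\"uller \cite{Mueller-2008,Mueller-2020} proved higher regularity of those stationary surfaces which are already known to be continuous up to the boundary. Whether stationarity implies continuity is recorded as an open question in \cite[Remark 2]{Mueller-2020}. In arbitrary codimension, Gao and Zhu \cite{Gao-Zhu} recently developed a min-max theory for discs satisfying \eqref{eq:bc} with $\|\Lambda\|<1$, using perturbed functionals on $W^{1,p}$, $p>2$.

In this paper we determine the range of $\Lambda$ in which $H^1$-solutions are regular.

From now on $D$ is a bounded Lipschitz domain and $\Gamma\subset\partial D$ is relatively open and smooth; $\Gamma=\partial D$ is allowed. The support manifold $\mN\subset\R^N$ is properly embedded, has no boundary, and satisfies for some $\kappa>0$, with $\Pi^\perp=\Id-\Pi$,
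\begin{equation}\label{eq:N}
 |\Pi(p)-\Pi(q)|\le\kappa|p-q|,\qquad|\Pi^\perp(p)(q-p)|\le\kappa|p-q|^2\qquad\text{for }p,q\in\mN .
\end{equation}
This holds for every closed submanifold of class $C^{1,1}$. For $U,\chi\in H^1(D,\R^N)$ we write
\[
 \langle\partial_\tau u,\chi\rangle:=\int_D\chi_x\cdot U_y-\chi_y\cdot U_x .
\]
This number depends only on the traces, and for smooth maps it equals $\int_{\partial D}\partial_\tau u\cdot\chi$. Let $u\in\mN$ a.e. on $\Gamma$. We call $\psi\in H^1\cap L^\infty(D,\R^N)$ \emph{admissible} if it vanishes near $\partial D\setminus\Gamma$ and $\psi\in T_u\mN$ a.e. on $\Gamma$. We say that $U$ is a \emph{weak solution} of \eqref{eq:riv}, \eqref{eq:bc} if
\begin{equation}\label{eq:weak}
 \int_D\nabla U\cdot\nabla\psi+(\Omega\cdot\nabla U)\cdot\psi=\langle\partial_\tau u,\Lambda\psi\rangle\qquad\text{for all admissible }\psi .
\end{equation}
Our main result is the following. We write $\nabla^\perp=(-\partial_y,\partial_x)$.

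\begin{theorem}\label{th:main}
Let $\Omega\in L^2(D,so(N)\otimes\R^2)$ and $\Lambda\in H^1\cap L^\infty(D,so(N))$. Let $U\in H^1(D,\R^N)$ be a weak solution of \eqref{eq:riv}, \eqref{eq:bc}, with $u\in\mN$ and $\Lambda=\Pi(u)\Lambda\Pi(u)$ a.e. on $\Gamma$. Assume that for some $\sigma\in\{1,-1\}$ and $\delta>0$
\begin{equation}\label{eq:definite}
 \sigma\brac{|v|^2-|\Lambda v|^2}\ge\delta|v|^2\qquad\text{for all }v\in T_u\mN,\text{ a.e. on }\Gamma,
\end{equation}
and that
\begin{equation}\label{eq:compatible}
 \Lambda\,(\Omega\cdot\nabla^\perp U)=0\qquad\text{a.e. in }D.
\end{equation}
Then $U\in W^{2,p}_{loc}(D\cup\Gamma)$ for every $p<2$. In particular, $U\in C^{0,\alpha}_{loc}(D\cup\Gamma)$ for every $\alpha<1$.
\end{theorem}

For $\Lambda=0$ both \eqref{eq:definite} and \eqref{eq:compatible} hold trivially. We then recover Theorem~\ref{th:schikorra}, by a different proof, for $C^{1,1}$ support manifolds and with every H\"older exponent less than one. The endpoints $p=2$ and $\alpha=1$ fail, see Example~\ref{ex:endpoint}. For $\Lambda\neq0$ the antisymmetry of $\Omega$ alone does not suffice: without \eqref{eq:compatible} there are discontinuous solutions for arbitrarily small constant $\Lambda$, see Example~\ref{ex:compatible}.

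In variational problems, $\Omega$ can always be chosen so that \eqref{eq:compatible} holds. Let $\mM$ be $\R^N$ or a closed $C^2$-submanifold of $\R^N$, let $\mN\subset\mM$ be a closed $C^2$-submanifold, and let $\lambda$ be a $C^1$ two-form on $\R^N$ such that $d\lambda$ is bounded on $\mM$. Write $\lambda(p)(v,w)=v\cdot\hat\Lambda(p)w$ with $\hat\Lambda(p)\in so(N)$. A map $U\in H^1(D,\mM)$ with $u\in\mN$ a.e. on $\Gamma$ is a \emph{critical point of $\En_\lambda$ with free boundary on $\Gamma$} if
\begin{equation}\label{eq:critical}
 \int_D\nabla U\cdot\nabla\psi+d\lambda(U)(\psi,U_x,U_y)=\langle\partial_\tau u,\hat\Lambda(u)\psi\rangle
\end{equation}
for all admissible $\psi$ with $\psi\in T_U\mM$ a.e. By Cartan's formula, this says that the first variation of $\En_\lambda$ in the direction $\psi$ vanishes. We do not assume that $U$ is conformal.

\begin{theorem}\label{th:variational}
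Assume that
\begin{equation}\label{eq:angle}
 |\Lambda_\lambda(p)v|\neq|v|\qquad\text{for all }p\in\mN,\ v\in T_p\mN\setminus\{0\}.
\end{equation}
Then every critical point of $\En_\lambda$ with free boundary on $\Gamma$ belongs to $W^{2,q}_{loc}(D\cup\Gamma)$ for all $q<\infty$, and hence to $C^{1,\alpha}_{loc}(D\cup\Gamma)$ for all $\alpha<1$. If $\mM$, $\mN$ and $\lambda$ are smooth, it is smooth on $D\cup\Gamma$.
\end{theorem}

For a surface $\mN\subset\R^3$ we have $|\Lambda_\lambda v|=|Q\cdot{\bf n}|\,|v|$. Thus the question from \cite{Mueller-2020} has a positive answer for closed support surfaces. Support surfaces with boundary, which are also studied there, are not treated in this paper.

\begin{corollary}
Let $\mN\subset\R^3$ be a closed $C^2$-surface, and let $Q\in C^1(\R^3,\R^3)$ have bounded divergence and satisfy $|Q\cdot{\bf n}|\neq1$ everywhere on $\mN$. Then every critical point $U\in H^1(D,\R^3)$ of $\int_D\frac12|\nabla U|^2+Q(U)\cdot U_x\wedge U_y$ with free boundary on $\Gamma$ belongs to $C^{1,\alpha}_{loc}(D\cup\Gamma)$ for all $\alpha<1$.
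\end{corollary}

Condition \eqref{eq:angle} means that at each point the singular values of $\Lambda_\lambda$ on $T_p\mN$ are either all smaller or all larger than $1$. One might expect regularity under a weaker assumption. The boundary symbol of \eqref{eq:bc} at frequency $\xi$ is $|\xi|\Id+i\xi\Lambda$ on $T_p\mN$, so the problem is elliptic in the sense of Lopatinskii--Shapiro as soon as no singular value equals $1$. This expectation is false. Example~\ref{ex:torus} is an elliptic problem with real analytic data which has a discontinuous critical point. In fact, Theorem~\ref{th:variational} has a converse for every choice of the manifolds.

\begin{theorem}\label{th:sharp}
Let $\mM$, $\mN$ and $\lambda$ be smooth, and assume that \eqref{eq:angle} fails. For every $\eps>0$ there are a smooth, compactly supported two-form $\mu$ on $\R^N$ with $\|\mu\|_\infty<\eps$ and a critical point $U$ of $\En_{\lambda+\mu}$ on the unit half-disc, with free boundary on the diameter, such that $U$ is bounded, conformal and smooth away from the origin, and has no limit at the origin.
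\end{theorem}

Condition \eqref{eq:angle} is open. So among smooth forms it describes exactly the interior, in the uniform topology, of the set of those $\lambda$ for which all critical points are continuous up to the free boundary. The perturbation $\mu$ cannot be omitted, since a constant form on a flat torus $\mM=\mN$ leads to a linear problem, which is regular whenever it is elliptic.

\subsection*{Outline of the paper}
Section~\ref{s:strategy} splits Theorem~\ref{th:main} into a reduction to a first-order system and a regularity theorem for that system. These are proved in Sections~\ref{s:transform} and~\ref{s:regularity}. Section~\ref{s:variational} deals with critical points of \eqref{eq:energy}. Section~\ref{s:sharp} contains the proof of Theorem~\ref{th:sharp} and the examples. The appendices recall the Coulomb gauge and two estimates for the Cauchy--Riemann operator.

\section{A first-order system with real boundary values: Proof of Theorem~\ref{th:main}}\label{s:strategy}
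The proof of Theorem~\ref{th:schikorra} in \cite{Schikorra} rests on a nonlocal equation for the trace and a nonlocal gauge. Our argument is local. We multiply the complex gradient of $U$ by a matrix which makes its boundary values real. By \eqref{eq:definite}, on the tangent space of $\mN$ this matrix can be chosen to preserve the complex bilinear scalar product up to the sign $\sigma$, and so the potential stays antisymmetric. In a Coulomb gauge the potential then becomes the derivative of a function with zero boundary values. Such terms can be controlled by Hardy's inequality and the interior estimate.

Several ingredients have precedents. Linear combinations of the complex gradient with real boundary values are used for continuous $H$-surfaces in \cite{Mueller-2008,Mueller-2020}. Cauchy--Riemann systems with antisymmetric potential appear in the interior theory in \cite{Helein,Sharp}. The use of interior estimates to keep $U$ close to its boundary values is familiar from \cite{Scheven,Mueller-Schikorra}. Hardy's inequality was combined with interior gradient bounds in \cite{Laurain-Petrides}, to prove convexity of the energy.

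\subsection{Notation and structure conditions}
We write $z=x+iy$ and, omitting the usual factor $\frac12$,
\[
 \partial=\partial_x-i\partial_y,\qquad\db=\partial_x+i\partial_y,\qquad\db\partial=\lap .
\]
The product $v\cdot w=\sum_jv^jw^j$ on $\CC^N$ is complex bilinear, and transposes are taken without conjugation. For $x_0\in\R$ we set $B^+(x_0,r)=B(x_0,r)\cap\{y>0\}$, and we abbreviate $B^+=B^+(0,1)$ and $I=(-1,1)$. The norms of $L^p(E)$ and of the weak space $L^{(2,\infty)}(E)$ are denoted by $\|\cdot\|_{p,E}$ and $\|\cdot\|_{(2,\infty),E}$. Recall that $\|h\|_{1,E}\aleq|E|^{1/2}\|h\|_{(2,\infty),E}$.

We apply Theorem~\ref{th:interior} to $U$ minus its mean value, and use scaling and the Sobolev and Poincar\'e inequalities. For every $q\in(2,\infty)$ we find $\eta_q>0$ such that solutions of \eqref{eq:riv} on $B(z,2\rho)$ with $\|\Omega\|_{2,B(z,2\rho)}\le\eta_q$ satisfy
\begin{equation}\label{eq:int}
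 \rho^{1-\frac2q}\|\nabla U\|_{q,B(z,\rho)}+\|U-(U)_{B(z,2\rho)}\|_{\infty,B(z,\rho)}\le C_q\|\nabla U\|_{(2,\infty),B(z,2\rho)} .
\end{equation}

Let $\mathscr T$ be the space of all $\varphi\in H^1\cap L^\infty(B^+,\CC^N)$ which vanish near $\partial B(0,1)$ and have real trace on $I$. We say that $h\in L^2(B^+,\CC^N)$ is \emph{real on $I$} if $\db h\in L^1(B^+)$ and
\begin{equation}\label{eq:real}
 \re\int_{B^+}h\cdot\db\varphi+\db h\cdot\varphi=0\qquad\text{for all }\varphi\in\mathscr T .
\end{equation}
For smooth $h$ this means $\im h=0$ on $I$. If $h\in L^2$, $\db h\in L^1$, and $P\in H^1\cap L^\infty$ is matrix-valued, then $\db(Ph)=\db P\,h+P\,\db h$, as one sees by mollifying $P$. In particular, if $P$ has real entries and $h$ is real on $I$, then so is $Ph$.

\begin{cond}[Structure conditions with constants $K$ and $\eps$]\label{cond}
The map $U\in H^1(B^+,\R^N)$ solves \eqref{eq:riv} in $B^+$, and $f:=\partial U$ has the following properties.
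\begin{enumerate}
\item There are $T,S\in H^1\cap L^\infty(B^+,\CC^{N\times N})$ with $|T|+|S|+|(T+S)^{-1}|\le K$ such that
\[
 g:=Tf\quad\text{and}\quad k:=Sf\quad\text{are real on }I .
\]
\item There are $A=(A_1,A_2)$ with values in $so(N)\otimes\R^2$, maps $E_0,E_1$ with values in $\R^N$, and a map $E_2$ with values in $\CC^N$ such that
\begin{equation}\label{eq:master}
 \db k=iE_0,\qquad\db g=(A_1+iA_2)g+iE_1+E_2\qquad\text{in }B^+ .
\end{equation}
\item There are nonnegative functions $a\in L^2(B^+)$ and $\zeta\in H^1(B^+)$, with $\zeta=0$ on $I$ and $\|a\|_{2,B^+}+\|\nabla\zeta\|_{2,B^+}\le\eps$, such that
\[
 |\Omega|+|A|\le a,\qquad|E_0|+|E_1|+|\db g|\le a|f|,\qquad|E_2|\le a\brac{|k|+\zeta|f|} .
\]
\end{enumerate}
\end{cond}

The maps $g$ and $k$ represent the parts of $f$ which are tangential and normal to $\mN$.

\subsection{Reduction and regularity}
\begin{theorem}\label{th:transform}
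Let $U$ be as in Theorem~\ref{th:main} and $z_0\in\Gamma$. There is $K>0$ with the following property. For every $\eps>0$ there is a conformal chart, smooth up to the boundary, which identifies a neighborhood of $z_0$ in $D\cup\Gamma$ with $B^+\cup I$ and $z_0$ with $0$, and in which $U$ satisfies Condition~\ref{cond} with constants $K$ and $\eps$.
\end{theorem}

\begin{theorem}\label{th:master}
For all $K>0$ and $q\in(2,\infty)$ there is $\eps>0$ such that Condition~\ref{cond} with constants $K$ and $\eps$ implies $\nabla U\in L^q(B^+(0,\frac18))$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:interior} we only need to consider points of $\Gamma$. Let $p\in(1,2)$ and define $q$ by $\frac1p=\frac12+\frac1q$. By the two theorems above, in a suitable chart Condition~\ref{cond} holds and $f\in L^q$ near the origin. Hence $h:=g+k$ is real on $I$, and $h\in L^q$, $\db h\in L^p$ near the origin. By Lemma~\ref{la:CZ}, $h\in W^{1,p}$ on a smaller half-disc. Since $(T+S)^{-1}\in H^1\cap L^\infty$ and $h\in L^q$, the same is true for $f=(T+S)^{-1}h$.
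\end{proof}

\section{A complex orthogonal change of frame: Proof of Theorem~\ref{th:transform}}\label{s:transform}
The assumptions of Theorem~\ref{th:main} are invariant under holomorphic changes of coordinates, if $\Omega$ is transformed as a one-form. By the theorems of Riemann and Kellogg--Warschawski we may therefore assume that $D=B^+$, $\Gamma=I$ and $z_0=0$. We are also free to restrict to a smaller half-disc $B^+(0,r)$ and to dilate it to $B^+$. Constants in this section depend only on $N$, $\kappa$, $\delta$ and $\|\Lambda\|_\infty$.

Let $\Lambda^h\in H^1\cap L^\infty(B^+,so(N))$ be the harmonic map into $so(N)$ with the same trace as $\Lambda$. We fix it before any dilation, and set
\[
 a_0:=|\Omega|+|\nabla U|+|\nabla\Lambda|+|\nabla\Lambda^h| .
\]

\begin{lemma}\label{la:close}
Let $\eps_0>0$. After a dilation we have $\|a_0\|_{2,B^+}\le\eps_0$, and for every $z\in B^+$ there are $p\in\mN$ and $\Lambda_0=\Pi(p)\Lambda_0\Pi(p)\in so(N)$, satisfying the inequality in \eqref{eq:definite} on $T_p\mN$, such that
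\[
 |U(z)-p|+|\Lambda^h(z)-\Lambda_0|\le\eps_0 .
\]
\end{lemma}
\begin{proof}
The pair $F=(U,\Lambda^h)$ solves a system of the form \eqref{eq:riv}. Let $z=x+iy$ be close to $0$. We use \eqref{eq:int} with $\rho=y/4$, and the Poincar\'e and trace inequalities on $B^+(x,2y)$. This gives
\[
 \frac1{2y}\int_{x-y}^{x+y}|F(s,0)-F(z)|\,ds\aleq\|\nabla F\|_{2,B^+(x,2y)} .
\]
The right-hand side tends to zero as $z\to0$, so we can take $(p,\Lambda_0)=F(s,0)$ for a suitable $s$. The smallness of $a_0$ follows from the absolute continuity of the integral.
\end{proof}

By \eqref{eq:N} and \cite[Theorems 4.18 and 4.8]{Federer}, the nearest point projection $\pi_\mN$ is well defined and Lipschitz on a uniform neighborhood of $\mN$. For small $\eps_0$ we can thus define on $B^+$
\[
 W:=\pi_\mN(U),\qquad\Pi:=\Pi(W),\qquad L:=\Pi\Lambda^h\Pi,\qquad\zeta:=|U-W|+|\Lambda-L| .
\]
These maps belong to $H^1$, and their gradients are bounded by $Ca_0$. On $I$ we have $W=u$, $L=\Lambda$ and $\zeta=0$. By Lemma~\ref{la:close}, $|U-W|\le\eps_0$, and for small $\eps_0$
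\begin{equation}\label{eq:positive}
 \sigma(\Pi+L^2)+\Pi^\perp\ge\tfrac12\min\{\delta,1\}\,\Id\qquad\text{in }B^+ .
\end{equation}

We will use twice the following identity for $\R^N$-valued maps $Y,\psi,\chi$:
\begin{equation}\label{eq:identity}
\begin{split}
 &\re\brac{\partial Y\cdot\db(\psi-i\chi)+\lap Y\cdot(\psi-i\chi)}\\
 &\qquad=\nabla Y\cdot\nabla\psi+\lap Y\cdot\psi-\brac{\chi_x\cdot Y_y-\chi_y\cdot Y_x}.
\end{split}
\end{equation}

\subsection{The normal part $k$}
The inequalities \eqref{eq:N} are the compatibility conditions of Whitney's extension theorem \cite[Chapter VI, Theorem 4]{Stein} for the one-jet $(0,\Pi^\perp)$ on $\mN$. Hence there is $\Phi\in C^1(\R^N,\R^N)$, with $d\Phi$ bounded and Lipschitz, such that
\begin{equation}\label{eq:Phi}
 \Phi(p)=0,\qquad d\Phi(p)=\Pi^\perp(p)\qquad\text{for }p\in\mN .
\end{equation}
We set
\[
 V:=\Phi(U),\qquad S:=i\,d\Phi(U),\qquad k:=Sf=i\,\partial V .
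\]

\begin{lemma}\label{la:k}
The map $k$ is real on $I$, and $\db k=iE_0$ with $E_0$ real and $|E_0|\aleq a_0|f|$. Moreover,
\begin{equation}\label{eq:normal}
 |S-i\Pi^\perp|\aleq|U-W|,\qquad|\Pi^\perp f|\aleq|k|+\zeta|f| .
\end{equation}
\end{lemma}
\begin{proof}
We have $E_0=\lap V$, and the bound follows from the product rule and \eqref{eq:riv}. Since $\Pi^\perp=d\Phi(W)$ and $d\Phi$ is Lipschitz, \eqref{eq:normal} holds.

Let $\varphi=\varphi_1+i\varphi_2\in\mathscr T$. The integrand of \eqref{eq:real} for $k$ is \eqref{eq:identity} with $Y=V$, $\psi=-\varphi_2$ and $\chi=-\varphi_1$. The first two terms on the right-hand side together have integral zero, because $\varphi_2\in H^1_0\cap L^\infty(B^+)$. The Jacobian term has integral zero because $V=0$ on $I$ and $\varphi_1$ vanishes near $\partial B(0,1)$.
\end{proof}

\subsection{The tangential part $g$}
In view of \eqref{eq:positive} we can define
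\[
 R:=\brac{\sigma(\Pi+L^2)+\Pi^\perp}^{-1/2}\Pi,\qquad T:=R+iLR,\qquad g:=Tf .
\]
The matrices $\Pi$, $L$ and $R$ are real and commute with each other, $R$ is symmetric, and $L$ is antisymmetric. Therefore
\begin{equation}\label{eq:TT}
 T^T=R-iLR,\qquad T=\Pi T\Pi,\qquad TT^T=T^TT=(\Pi+L^2)R^2=\sigma\Pi .
\end{equation}
Also $|R|+|T|\aleq1$ and $|\nabla R|+|\nabla T|\aleq a_0$. In particular $|\db g|\aleq a_0|f|$.

\begin{lemma}\label{la:greal}
The map $g$ is real on $I$.
\end{lemma}
\begin{proof}
For $\varphi=\varphi_1+i\varphi_2\in\mathscr T$ we have $T^T\varphi=\psi-i\chi$, where
\[
 \psi=R\varphi_1+LR\varphi_2,\qquad\chi=LR\varphi_1-R\varphi_2 .
\]
Since $\varphi_2=0$ on $I$, the map $\psi$ is admissible, and $\chi$ has the same trace as $\Lambda\psi$. By the product rule,
\[
 g\cdot\db\varphi+\db g\cdot\varphi=f\cdot\db(T^T\varphi)+\lap U\cdot T^T\varphi .
\]
So \eqref{eq:real} follows from \eqref{eq:identity} with $Y=U$ and from \eqref{eq:weak}.
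\end{proof}

\begin{lemma}\label{la:geq}
The map $g$ satisfies the second equation in \eqref{eq:master}, with $A_1,A_2\in so(N)$, $E_1$ real, and
\[
 |A|\aleq a_0,\qquad|E_1|\aleq a_0|f|,\qquad|E_2|\aleq a_0\brac{|k|+\zeta|f|} .
\]
\end{lemma}
\begin{proof}
Let $\omega:=\Omega_1+i\Omega_2$ and $Z:=\Omega\cdot\nabla^\perp U$. Then
\begin{equation}\label{eq:omegaf}
 \omega f=\Omega\cdot\nabla U+i\,\Omega\cdot\nabla^\perp U,
\end{equation}
so $\db f=\omega f-iZ$ and
\[
 \db g=(\db T+T\omega)f-iRZ+RLZ .
\]
By \eqref{eq:compatible} we have $LZ=(L-\Lambda)Z$, and by \eqref{eq:TT} we have $f=\sigma T^Tg+\Pi^\perp f$. Hence $\db g=\Theta g+iE_1+E_2$, where
\[
 \Theta:=\sigma(\db T+T\omega)T^T,\qquad E_1:=-RZ,\qquad E_2:=(\db T+T\omega)\Pi^\perp f+R(L-\Lambda)Z .
\]
The bound on $E_1$ is clear, and the bound on $E_2$ follows from \eqref{eq:normal}.

Differentiating $\Pi^2=\Pi$ gives $\Pi\,\db\Pi\,\Pi=0$. Since $\omega^T=-\omega$, we obtain from \eqref{eq:TT}
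\[
 \Pi(\Theta+\Theta^T)\Pi=\sigma\,\Pi\,\db(TT^T)\,\Pi=0 .
\]
As $\Theta=\Theta\Pi$, this says that $\Pi\Theta$ is antisymmetric. Thus
\[
 A_1+iA_2:=\Pi\Theta+\Pi^\perp\Theta-(\Pi^\perp\Theta)^T=\Theta-\Theta^T\Pi^\perp
\]
defines real antisymmetric matrices $A_1$ and $A_2$. Because $\Pi^\perp g=0$, we have $(A_1+iA_2)g=\Theta g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:transform}]
By \eqref{eq:TT}, the matrix $T+i\Pi^\perp$ has the bounded inverse $\sigma T^T-i\Pi^\perp$. By \eqref{eq:normal} it differs from $T+S$ by at most $C\eps_0$. So for all small $\eps_0$ the bound in Condition~\ref{cond}(1) holds, with $K$ independent of $\eps_0$. The remaining properties follow from Lemmata~\ref{la:k}, \ref{la:greal} and \ref{la:geq}, if we take $a:=Ca_0$ and then choose $\eps_0$ small in terms of $\eps$.
\end{proof}

\section{Regularity theory for the first-order system: Proof of Theorem~\ref{th:master}}\label{s:regularity}
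In this section we assume Condition~\ref{cond} with $\eps\le\min\{1,\eta_4\}$. Unless indicated otherwise, constants depend only on $N$ and $K$. For $x_0\in I$ set
\[
 \Gs(x_0,r):=\|f\|_{(2,\infty),B^+(x_0,r)} .
\]
We fix a covering of the upper half-plane, with bounded overlap, by discs $B_j=B(x_j+iy_j,y_j/8)$. If $B_j$ meets $B^+(x_0,r)$, then $y_j\le\frac87r$, and the doubled disc $2B_j$ lies in $B^+(x_0,2r)$.

\begin{proposition}\label{pr:decay}
There is $C_0=C_0(N,K)$ such that for $B^+(x_0,4r)\subset B^+$ and $\theta\in(0,\frac12]$,
\[
 \Gs(x_0,\theta r)\le C_0\,(\theta+\eps)\,\Gs(x_0,4r) .
\]
\end{proposition}

Since $|f|\le K(|g|+|k|)$, this is the sum of Lemmata~\ref{la:kdecay} and \ref{la:gdecay} below. We first show that it implies the theorem.

\begin{proof}[Proof of Theorem~\ref{th:master}]
Let $\alpha:=1-\frac1{2q}$. Choose $\theta\le\frac12$ with $2C_0\theta\le(\theta/4)^\alpha$, and then $\eps\le\min\{\theta,\eta_4,\eta_q\}$. Iterating Proposition~\ref{pr:decay} we find, with constants that now also depend on $q$,
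\[
 \Gs(x_0,r)\aleq r^\alpha\,\Gs(0,1)\qquad\text{for }|x_0|\le\tfrac12,\ r\le\tfrac12 .
\]
If $B_j$ meets $B^+(0,\frac18)$, this applies to $B^+(x_j,2y_j)\supset2B_j$. By \eqref{eq:int},
\[
 \int_{B_j}|f|^q\aleq y_j^{2-q+\alpha q}\,\Gs(0,1)^q=y_j^{3/2}\,\Gs(0,1)^q\aleq\Gs(0,1)^q\int_{B_j}y^{-1/2} .
\]
We sum over these $j$ and use that $y^{-1/2}$ is integrable on $B^+$.
\end{proof}

\subsection{A Hardy inequality with weight $|\nabla U|^2$}
The following estimate takes the place of the usual div-curl lemma.

\begin{lemma}\label{la:hardy}
Let $B^+(x_0,2r)\subset B^+$, and let $w\in H^1(B^+(x_0,2r))$ have zero trace on the real axis. Then
\[
 \big\||w|\,|f|\big\|_{2,B^+(x_0,r)}\aleq\|\nabla w\|_{2,B^+(x_0,2r)}\ \Gs(x_0,2r) .
\]
\end{lemma}
\begin{proof}
Suppose that $B_j$ meets $B^+(x_0,r)$. By \eqref{eq:int} and Sobolev's inequality,
\[
 \|f\|_{4,B_j}\aleq y_j^{-1/2}\,\Gs(x_0,2r),\qquad\|w\|_{4,B_j}\aleq y_j^{1/2}\brac{\|\nabla w\|_{2,B_j}+\|w/y\|_{2,B_j}} .
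\]
We multiply, square and sum over $j$. This gives
\[
 \int_{B^+(x_0,r)}|w|^2|f|^2\aleq\Gs(x_0,2r)^2\int_{B^+(x_0,2r)}|\nabla w|^2+\frac{|w|^2}{y^2} .
\]
It remains to apply Hardy's inequality $\int_0^\ell|w|^2y^{-2}\,dy\le4\int_0^\ell|w_y|^2\,dy$ on almost every vertical section of the half-disc.
\end{proof}

For the rest of this section we fix $B^+(x_0,4r)\subset B^+$ and write $M:=\Gs(x_0,4r)$.

\subsection{Decay estimate for $k$}
The normal part is controlled by $M$ even in the strong $L^2$-norm. We will need this to estimate $E_2$.

\begin{lemma}\label{la:kdecay}
For $\theta\in(0,1]$ we have $\|k\|_{2,B^+(x_0,\theta r)}\aleq(\theta+\eps)M$.
\end{lemma}
\begin{proof}
Let $\varphi\in C_c^\infty(B(x_0,2r),\CC^N)$ be real on the real axis. Since $k$ is real on $I$ and $E_0$ is real-valued, Lemma~\ref{la:hardy} with $w=\im\varphi$ gives
\[
 \Big|\re\int_{B^+}k\cdot\db\varphi\Big|=\Big|\int_{B^+}E_0\cdot\im\varphi\Big|\le\int_{B^+}a\,|f|\,|\im\varphi|\aleq\eps M\|\nabla\varphi\|_2 .
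\]
Now apply Lemma~\ref{la:CR} on $B^+(x_0,2r)$ with $m_1=0$.
\end{proof}

\subsection{Decay estimate for $g$}
\begin{lemma}\label{la:gdecay}
For $\theta\in(0,\frac12]$ we have $\|g\|_{(2,\infty),B^+(x_0,\theta r)}\aleq(\theta+\eps)M$.
\end{lemma}
\begin{proof}
Let $P\in H^1(B^+,SO(N))$ and $\xi\in H^1_0(B^+,so(N))$ be given by Proposition~\ref{pr:gauge}, so that $\|\nabla P\|_2+\|\nabla\xi\|_2\le3\eps$. In complex notation, \eqref{eq:gauge} reads
\[
 \db P\,P^T+P(A_1+iA_2)P^T=-\xi_y+i\xi_x=i\,\db\xi .
\]
Hence $h:=Pg$ is real on $I$ and solves
\[
 \db h=i\,\db\xi\,h+iPE_1+PE_2 .
\]
We also have $|\db h|\le b|f|$ with $b:=K|\nabla P|+a$, up to a dimensional constant, and $\|b\|_2\aleq1$.

Let $\varphi\in C_c^\infty(B(x_0,r),\CC^N)$ be real on the real axis. By \eqref{eq:real},
\begin{equation}\label{eq:three}
 -\re\int_{B^+}h\cdot\db\varphi=\re\int_{B^+}i\,(\db\xi\,h)\cdot\varphi-\int_{B^+}PE_1\cdot\im\varphi+\re\int_{B^+}PE_2\cdot\varphi .
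\end{equation}
The second term is bounded by $C\eps M\|\nabla\varphi\|_2$, as in the proof of Lemma~\ref{la:kdecay}. For the third term we use Lemma~\ref{la:kdecay} with $\theta=1$ and Lemma~\ref{la:hardy} with $w=\zeta$:
\[
 \|E_2\|_{1,B^+(x_0,r)}\le\eps\brac{\|k\|_{2,B^+(x_0,r)}+\|\zeta f\|_{2,B^+(x_0,r)}}\aleq\eps M .
\]
For the first term, let $\xi'\in C_c^\infty(B^+,so(N))$. Integration by parts and Lemma~\ref{la:hardy} give
\[
\begin{split}
 \Big|\int_{B^+}(\db\xi'\,h)\cdot\varphi\Big|&=\Big|\int_{B^+}(\xi'\,\db h)\cdot\varphi+(\xi'h)\cdot\db\varphi\Big|\\
 &\aleq\big\||\xi'|\,|f|\big\|_{2,B^+(x_0,r)}\brac{\|b\|_2\|\varphi\|_\infty+\|\nabla\varphi\|_2}\\
 &\aleq\|\nabla\xi'\|_2\,M\brac{\|\varphi\|_\infty+\|\nabla\varphi\|_2}.
\end{split}
\]
Since $h\in L^2$, the first and the last expression are continuous in $\xi'\in H^1_0(B^+)$. So the inequality between them holds for $\xi'=\xi$.

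Altogether, \eqref{eq:three} is bounded by $C\eps M(\|\varphi\|_\infty+\|\nabla\varphi\|_2)$. Since $|h|=|g|\le K|f|$, the claim follows from Lemma~\ref{la:CR}.
\end{proof}

\section{Conformally invariant functionals: Proof of Theorem~\ref{th:variational}}\label{s:variational}
We first check that $\partial_\tau u$ is tangent to $\mN$ in the weak sense.

\begin{lemma}\label{la:tangent}
Let $U\in H^1(D,\R^N)$ with $u\in\mN$ on $\Gamma$. If $\chi\in H^1\cap L^\infty(D,\R^N)$ vanishes near $\partial D\setminus\Gamma$ and $\chi\perp T_u\mN$ on $\Gamma$, then $\langle\partial_\tau u,\chi\rangle=0$.
\end{lemma}
\begin{proof}
Let $\Phi_j$ be mollifications of the map $\Phi$ from \eqref{eq:Phi}. By the symmetry of second derivatives,
\[
 \langle\partial_\tau u,d\Phi_j(U)^T\chi\rangle=\int_D\chi_x\cdot\Phi_j(U)_y-\chi_y\cdot\Phi_j(U)_x .
\]
The maps $d\Phi_j$ converge uniformly and are uniformly Lipschitz. So $d\Phi_j(U)^T\chi$ converges weakly in $H^1$, and the identity holds for $\Phi$. Its left-hand side is then $\langle\partial_\tau u,\chi\rangle$, since $d\Phi(U)^T\chi$ and $\chi$ have the same trace. Its right-hand side vanishes, since $\Phi(U)=0$ on $\Gamma$.
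\end{proof}

\begin{lemma}\label{la:EL}
Let $U$ be a critical point of $\En_\lambda$ with free boundary on $\Gamma$. Extend $\Lambda_\lambda$ to a bounded Lipschitz map $\R^N\to so(N)$, and set $\Lambda:=\Lambda_\lambda(U)$. Then \eqref{eq:weak} holds for an antisymmetric $\Omega$ with
\[
 |\Omega|\aleq|\nabla U|,\qquad\Omega\cdot\nabla^\perp U=0 .
\]
\end{lemma}
\begin{proof}
For admissible $\psi$, the vector $(\hat\Lambda(u)-\Lambda)\psi$ is normal to $\mN$ on $\Gamma$. By Lemma~\ref{la:tangent} we may replace $\hat\Lambda(u)$ by $\Lambda$ in \eqref{eq:critical}.

Let $\Pi_\mM\in H^1\cap L^\infty(D)$ be the orthogonal projection onto $T_U\mM$. If $\psi$ is admissible, then $\Pi_\mM\psi$ has the same trace as $\psi$ and can be inserted in \eqref{eq:critical}. We obtain
\[
 \int_D\nabla U\cdot\nabla\psi+F\cdot\psi=\langle\partial_\tau u,\Lambda\psi\rangle,
\]
where $F$ is defined by
\[
 F\cdot v=(\partial_x\Pi_\mM\,U_x+\partial_y\Pi_\mM\,U_y)\cdot v+d\lambda(U)(\Pi_\mM v,U_x,U_y),\qquad v\in\R^N .
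\]
Clearly $|F|\aleq|\nabla U|^2$. Since $\Pi_\mM\,\nabla\Pi_\mM\,\Pi_\mM=0$ and $d\lambda$ is alternating, $F$ is orthogonal to $U_x$ and $U_y$. That is, $F\cdot f=0$ for $f=\partial U$. Set $\Omega:=0$ where $f=0$, and elsewhere
\[
 \Omega_1+i\Omega_2:=|f|^{-2}\brac{F\bar f^{\,T}-\bar fF^T}.
\]
This matrix is antisymmetric, it is bounded by $C|\nabla U|$, and it maps $f$ to the real vector $F$. By \eqref{eq:omegaf}, $\Omega\cdot\nabla U=F$ and $\Omega\cdot\nabla^\perp U=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:variational}]
The statement is local, so we may assume that $\Gamma$ is an arc. An $H^{1/2}$-function on an interval with values in $\{0,1\}$ is constant. Hence $u|_\Gamma$ takes values in one component of $\mN$. By \eqref{eq:angle} the form $|v|^2-|\Lambda_\lambda v|^2$ is definite on each tangent space, and its sign is constant on that component. By compactness, \eqref{eq:definite} holds. Lemma~\ref{la:EL} and Theorem~\ref{th:main} now show that $\nabla U\in L^q_{loc}(D\cup\Gamma)$ for all $q<\infty$.

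In the interior the remaining claims are standard. At the boundary we repeat the construction of Section~\ref{s:transform} with $L:=\Lambda_\lambda(W)$. This is possible, since this matrix is antisymmetric, satisfies $L=\Pi L\Pi$ and \eqref{eq:positive}, and agrees with $\Lambda$ on $I$. Now $T+S$ and its inverse are Lipschitz functions of $U$. The map $h=(T+S)f$ is real on $I$ and satisfies $|\db h|\aleq|\nabla U|^2$. By Lemma~\ref{la:CZ}, $h\in W^{1,q}_{loc}(B^+\cup I)$ for all $q<\infty$, and the same follows for $f$.

If the data are smooth we take $\Phi(p)=p-\pi_\mN(p)$ near $\mN$. Then $T+S$ is a smooth function of $U$, and $\db h$ is a quadratic form in $\nabla U$ whose coefficients are smooth functions of $U$. If $U\in W^{m,q}_{loc}$ for all $q<\infty$, then $\db h\in W^{m-1,q}_{loc}$ for all $q<\infty$. By Lemma~\ref{la:CZ}, $h\in W^{m,q}_{loc}$, and so $U\in W^{m+1,q}_{loc}$ for all $q<\infty$. We conclude by induction.
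\end{proof}

\section{Discontinuous solutions: Proof of Theorem~\ref{th:sharp}}\label{s:sharp}
Our singular solutions are defined on horizontal strips or half-strips. These are conformally equivalent to a disc or a half-disc, and each end corresponds to a boundary point. On both horizontal sides, condition \eqref{eq:bc} follows from
\begin{equation}\label{eq:stripbc}
 U_y=\Lambda U_x .
\end{equation}
Suppose that $U$ has finite energy, is smooth up to the sides, and solves the interior equation and \eqref{eq:stripbc} classically. Then it satisfies \eqref{eq:weak}, or \eqref{eq:critical}, also across the ends. Indeed, for test functions with bounded support this is an integration by parts. For general $\psi$ we use $\eta(x/j)\psi$, where $\eta\in C_c^\infty(\R)$ equals one near zero. These maps converge to $\psi$ boundedly a.e., and their gradients converge in $L^2$, since $\|\nabla(\eta(x/j))\|_2^2\aleq1/j$.

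\subsection{Almost null loops}
Assume the hypotheses of Theorem~\ref{th:sharp}, write $\Lambda=\Lambda_\lambda$, and consider on $T\mN$ the symmetric form
\[
 G(v,w):=v\cdot w-\Lambda v\cdot\Lambda w .
\]
This is the analogue, for the real functional \eqref{eq:energy}, of the open string metric of \cite{Seiberg-Witten}. By assumption $G$ has a nonzero null vector. The boundary values of our solution will spiral towards a closed curve which is almost null for $G$.

\begin{lemma}\label{la:loop}
For every $\eps>0$ there is a smooth embedded closed curve $\gamma$ in $\mN$ with $\big||\Lambda\gamma'|-|\gamma'|\big|<\eps|\gamma'|$.
\end{lemma}
\begin{proof}
It suffices to make $|G(\gamma',\gamma')|/|\gamma'|^2$ uniformly small. We may replace $\mN$ by a component on which $G$ has a null vector. If $G$ vanishes on a two-plane in some $T_p\mN$, we take the image under $\exp_p$ of a small circle around the origin in that plane.

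Assume that there is no such plane. The nonzero singular values of an antisymmetric matrix have even multiplicity. So the kernel of $G$ has even dimension at each point, and must be trivial. Thus $G$ has constant signature $(n_+,n_-)$, and $n_-$ is even. There is a null vector but no null plane, so $\min\{n_+,n_-\}=1$. Hence $n_+=1$, $n_-\ge2$ and $\dim\mN\ge3$.

As on every compact Lorentzian manifold, there is a smooth closed curve $c$ with $G(c',c')>0$. We recall the argument. The positive eigenspaces of $G$ form a smooth line field, which on a double cover is spanned by a unit vector field. By Birkhoff's recurrence theorem, its flow $\phi_t$ has a point $p$ with $\phi_{t_j}(p)\to p$ for some $t_j\to\infty$. For large $j$ the curves $\phi_{t+t_j}(p)$ and $\phi_t(p)$ are $C^1$-close on $[0,1]$. Interpolating between them closes up the orbit with a small change of its velocity.

The $G$-orthogonal complement of $c'$ is a bundle of rank at least two over the circle, on which $G$ is negative definite. It is trivial if we run through $c$ twice. We parametrize $c$ over $\R/2\pi\Z$ and choose smooth sections $e_1,e_2$ of this bundle with $G(e_i,e_j)=-\delta_{ij}G(c',c')$. For large integers $m$ set
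\[
 \gamma_m(t):=\pi_\mN\Big(c(t)+\frac1m\big(\cos(mt)\,e_1(t)+\sin(mt)\,e_2(t)\big)\Big).
\]
Then $\gamma_m\to c$ uniformly, and
\[
 \gamma_m'=c'-\sin(mt)\,e_1+\cos(mt)\,e_2+O(1/m).
\]
The leading term is a null vector whose length is bounded above and away from zero. So $\gamma_m$ satisfies the required inequality for large $m$. Since $\dim\mN\ge3$, a $C^1$-small perturbation makes it embedded.
\end{proof}

\begin{lemma}\label{la:annulus}
For every $\eps\in(0,1)$ there are $\rho>0$ and a smooth conformal embedding
\[
 X:\{w=w_1+iw_2\in\CC/2\pi\Z:\ |w_2|<2\rho\}\to\mN
\]
such that $t_1:=dX(e^{-iw_2})$ and $t_2:=dX(ie^{-iw_2})$ satisfy $|t_2-\Lambda t_1|\le\eps|t_1|$.
\end{lemma}
\begin{proof}
Take $\gamma:\R/2\pi\Z\to\mN$ from Lemma~\ref{la:loop}. The vector $\Lambda\gamma'$ is nonzero and orthogonal to $\gamma'$. So the points $\exp_{\gamma(t)}(s\Lambda\gamma'(t))$ with $|s|$ small form an embedded annulus in $\mN$. We orient it by $(\gamma',\Lambda\gamma')$, and let $J$ be the complex structure of the induced metric. Then
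\begin{equation}\label{eq:Jclose}
 |J\gamma'-\Lambda\gamma'|<\eps|\gamma'| .
\end{equation}
By uniformization, the annulus is the image of a planar domain under a smooth, orientation preserving conformal diffeomorphism $Y$. Approximate $Y^{-1}\circ\gamma$ in $C^1$ by a trigonometric polynomial $\beta$, so closely that $Y\circ\beta$ is embedded and still satisfies \eqref{eq:Jclose}. The holomorphic extension of $\beta$ to $\CC/2\pi\Z$ is an embedding near $\{w_2=0\}$. Set $X:=Y\circ\beta$. Then $t_2=Jt_1$, and $|t_2-\Lambda t_1|<\eps|t_1|$ holds on $\{w_2=0\}$, hence in a neighborhood.
\end{proof}

\subsection{The perturbation}
\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Take $X$ from Lemma~\ref{la:annulus}, write $X_j=\partial X/\partial w_j$, and let $\Sigma:=X(\{|w_2|\le\rho\})$. Smooth tensors along the image of $X$ can be extended from $\Sigma$ to $\R^N$, with compact support and without increasing their supremum, by means of a tubular neighborhood and a cutoff function.

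We first correct the boundary condition. The vector $b:=t_2-\Lambda t_1$ is orthogonal to $t_1$, and $|b|\le\eps|t_1|$. Let $\mu_1$ be an extension of the two-form
\[
 \mu_1(v,v'):=|t_1|^{-2}\big((v\cdot b)(v'\cdot t_1)-(v'\cdot b)(v\cdot t_1)\big).
\]
Then $\|\mu_1\|_\infty\aleq\eps$, and on $\Sigma$
\begin{equation}\label{eq:mu1}
 (\lambda+\mu_1)(v,t_1)=v\cdot t_2\qquad\text{for all }v\in T\mN .
\end{equation}

Next we correct the interior equation. Define a vector field ${\bf m}$ along $X$ by
\[
 |X_1|^2\,{\bf m}\cdot v=\lap X\cdot v-d(\lambda+\mu_1)(v,X_1,X_2),\qquad v\in\R^N .
\]
Since $X$ is conformal, $\lap X$ is orthogonal to $X_1$ and $X_2$, and hence so is ${\bf m}$. Thus there is $\phi\in C_c^\infty(\R^N)$ with $\phi=0$ and $\nabla\phi={\bf m}$ on $\Sigma$. Let $\alpha$ be an extension of the area form, so that $\alpha(X_1,X_2)=|X_1|^2$ on $\Sigma$ and $\|\alpha\|_\infty\aleq1$. Set
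\[
 \mu_2:=\eps\arctan(\phi/\eps)\,\alpha,\qquad\mu:=\mu_1+\mu_2 .
\]
Then $\|\mu\|_\infty\aleq\eps$, with a dimensional constant. On $\Sigma$ we have $\mu_2=0$ and $d\mu_2(v,X_1,X_2)=|X_1|^2\,{\bf m}\cdot v$. Therefore \eqref{eq:mu1} holds for $\lambda+\mu$, and on $\Sigma$
\begin{equation}\label{eq:mu2}
 \lap X\cdot v=d(\lambda+\mu)(v,X_1,X_2)\qquad\text{for all }v\in\R^N .
\end{equation}

On the half-strip $\{x>1/\rho,\ |y|<1\}$ we have $|\arg z|<\rho$, and we define
\[
 U(z):=X(\log z)\in\Sigma .
\]
Since $1/z=|z|^{-1}e^{-i\arg z}$, we have $U_x=t_1/|z|$ and $U_y=t_2/|z|$. So $U$ is conformal and has finite energy. By \eqref{eq:mu2} and conformal invariance, it solves the interior Euler--Lagrange equation of $\En_{\lambda+\mu}$. By \eqref{eq:mu1} it satisfies $U_y=\Lambda_{\lambda+\mu}(U)U_x$, which is \eqref{eq:stripbc}. Hence $U$ is a critical point.

The map $z\mapsto i\exp(-\frac\pi2(z-\frac1\rho))$ takes the half-strip onto $B^+$, its horizontal sides onto $I\setminus\{0\}$, and its end to $0$. As $x\to\infty$, $U(x+iy)$ accumulates at every point of the closed curve $X(\{w_2=0\})$. So $U$ has no limit at the origin.
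\end{proof}

\subsection{Explicit examples}
\begin{example}[Ellipticity is not sufficient]\label{ex:torus}
Let $\mM=\mN$ be the flat torus $(\R/2\pi\Z)^3\subset\R^6$ with coordinates $w_1,w_2,w_3$, and let
\[
 \lambda=(2\cos w_2\sin w_3-1)\,dw_1\wedge dw_2+2(\sin w_2\,dw_1+\cos w_2\,dw_2)\wedge dw_3 .
\]
The singular values of $\Lambda_\lambda$ are $0$ and $\big((2\cos w_2\sin w_3-1)^2+4\big)^{1/2}\ge2$. So the boundary condition is elliptic everywhere. On the strip $\{1<y<2\}$ let
\[
 U(z)=(\log|z|,\ \arg z,\ 0).
\]
This map is harmonic and has finite energy. The form $d\lambda=2\cos w_2(\cos w_3-1)\,dw_1\wedge dw_2\wedge dw_3$ vanishes on its image. Moreover,
\[
 |z|\,U_x=(\cos w_2,-\sin w_2,0),\qquad|z|\,U_y=(\sin w_2,\cos w_2,0),
\]
which gives $\lambda(v,U_x)=v\cdot U_y$ for all $v$. Thus $U$ is a critical point of $\En_\lambda$ on the disc, with free boundary on the whole circle. It is discontinuous at two boundary points.
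\end{example}

In the last two examples we identify $\R^2$ with $\CC$ and write $J\in so(2)$ for multiplication by $i$.

\begin{example}[Condition \eqref{eq:compatible} cannot be dropped]\label{ex:compatible}
Let $s>0$, $s\neq1$. On the strip $\{1<y<2\}$ set
\[
 U:=F(w),\qquad F(w)=e^{i\log w},\qquad w=x+isy .
\]
Then $|U|\le1$ and $|\nabla U|\aleq|w|^{-1}\in L^2$. We have $U_x=F'(w)$ and $U_y=isF'(w)$, so \eqref{eq:stripbc} holds with $\Lambda=sJ$. Define real functions $k_1,k_2\in L^2$ by
\[
 ik_1-sk_2=(1-s^2)\frac{F''(w)}{F'(w)}=(1-s^2)\frac{i-1}{w} .
\]
For $\Omega:=(k_1J,k_2J)$ we find $\Omega\cdot\nabla U=(1-s^2)F''(w)=\lap U$.

Let $\mN\subset\R^3$ be a smooth closed surface which contains the disc of radius two in $\R^2\times\{0\}$, and extend $J$ by zero to $\R^3$. Then all assumptions of Theorem~\ref{th:main} except \eqref{eq:compatible} are satisfied. But $U$ has no limit at the ends of the strip.
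\end{example}

\begin{example}[The exponents are optimal]\label{ex:endpoint}
On $B^+(0,\frac12)$ let
\[
 U(z)=z\log|z|,\qquad\Omega=\frac{2}{|z|^2\log|z|}\,(yJ,-xJ)\in L^2 .
\]
Then $\lap U=2z/|z|^2=\Omega\cdot\nabla U$. On the real axis $U$ is real and $U_y$ is imaginary. So Theorem~\ref{th:main} applies with $\Lambda=0$, if $\mN$ is a smooth closed curve containing $[-1,1]$. Near the origin $U$ is neither Lipschitz nor in $W^{2,2}$.
\end{example}

\appendix
\section{The Coulomb gauge on the half-disc}
The following gauge goes back to Uhlenbeck \cite{Uhlenbeck} and Rivi\`ere \cite{Riviere}. We recall its construction by minimization, which is due to Schikorra \cite{Schikorra-frame}, following H\'elein's moving frames. No boundary condition is imposed on $P$, and this is what makes $\xi$ vanish on the boundary.

\begin{proposition}\label{pr:gauge}
For $A\in L^2(B^+,so(N)\otimes\R^2)$ there are $P\in H^1(B^+,SO(N))$ and $\xi\in H^1_0(B^+,so(N))$ such that
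\begin{equation}\label{eq:gauge}
 \nabla P\,P^T+PAP^T=\nabla^\perp\xi
\end{equation}
and $\|\nabla P\|_2+\|\nabla\xi\|_2\le3\|A\|_2$.
\end{proposition}
\begin{proof}
By the direct method, $\int_{B^+}|\nabla P+PA|^2$ has a minimizer $P$ in $H^1(B^+,SO(N))$. The left-hand side $A^P$ of \eqref{eq:gauge} is antisymmetric, and $|A^P|=|\nabla P+PA|$. Comparison with the identity gives $\|A^P\|_2\le\|A\|_2$, and so $\|\nabla P\|_2\le2\|A\|_2$.

The variations $e^{t\alpha}P$ with $\alpha\in C^\infty(\R^2,so(N))$ give $\int_{B^+}A^P:\nabla\alpha=0$. Hence the extension of $A^P$ by zero is divergence free in $\R^2$, and equals $\nabla^\perp\xi$ for some $\xi\in H^1_{loc}(\R^2,so(N))$. On the connected exterior of $B^+$ the map $\xi$ is constant, and we take this constant to be zero. Then $\xi\in H^1_0(B^+)$.
\end{proof}

\section{Estimates for the Cauchy--Riemann operator}
For a map $\varphi$ let $\varphi^*(z):=\overline{\varphi(\bar z)}$. Then $\db(\varphi^*)=(\db\varphi)^*$, and $\varphi+\varphi^*$ is real on the real axis. If $h$ is defined on a half-disc $B^+(x_0,r)$, we denote by $\hat h$ its extension by $h^*$ to the whole disc. For every bounded $\varphi$,
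\begin{equation}\label{eq:reflect}
 \re\int_{B(x_0,r)}\hat h\cdot\varphi=\re\int_{B^+(x_0,r)}h\cdot(\varphi+\varphi^*) .
\end{equation}

\begin{lemma}\label{la:CR}
Let $h\in L^2(B^+(x_0,r),\CC^N)$ and $m_1,m_2\ge0$. Assume that
\[
 \Big|\re\int_{B^+(x_0,r)}h\cdot\db\varphi\Big|\le m_1\|\varphi\|_\infty+m_2\|\nabla\varphi\|_2
\]
for all $\varphi\in C_c^\infty(B(x_0,r),\CC^N)$ which are real on the real axis. Then for $\theta\in(0,\frac12]$,
\[
 \|h\|_{(2,\infty),B^+(x_0,\theta r)}\aleq\theta\,\|h\|_{(2,\infty),B^+(x_0,r)}+m_1+m_2 .
\]
If $m_1=0$, the left-hand side may be replaced by $\|h\|_{2,B^+(x_0,\theta r)}$.
\end{lemma}
\begin{proof}
Let $B=B(x_0,r)$ and $\varphi\in C_c^\infty(B,\CC^N)$. We apply \eqref{eq:reflect} to $\db\varphi$ and to $i\db\varphi$, and obtain
\[
 \Big|\int_B\hat h\cdot\db\varphi\Big|\aleq m_1\|\varphi\|_\infty+m_2\|\nabla\varphi\|_2 .
\]
By the Hahn--Banach theorem, $\db\hat h=\mu+\dv F$ in $B$, where $\mu$ is a measure with $|\mu|(B)\aleq m_1$, and $\|F\|_{2,B}\aleq m_2$. Extend $\mu$ and $F$ by zero and set
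\[
 h_1:=\frac1{2\pi z}*\mu,\qquad h_2:=\frac1{2\pi z}*\dv F .
\]
Then $\|h_1\|_{(2,\infty)}\aleq m_1$, because $1/z$ belongs to the normable space $L^{(2,\infty)}(\R^2)$. By Plancherel's theorem, $\|h_2\|_2\aleq m_2$. The remainder $h_3:=\hat h-h_1-h_2$ is holomorphic in $B$, so
\[
 \|h_3\|_{2,B(x_0,\theta r)}\aleq\theta\,r^{-1}\|h_3\|_{1,B}\aleq\theta\brac{\|h\|_{(2,\infty),B^+(x_0,r)}+m_1+m_2}.
\]
This proves both claims, since $h_1=0$ if $m_1=0$.
\end{proof}

\begin{lemma}\label{la:CZ}
Let $h$ be real on $I$, let $1<s<\infty$ and $r\le1$, and let $m\ge0$ be an integer. If $\db h\in W^{m,s}(B^+(0,r))$, then $h\in W^{m+1,s}(B^+(0,r'))$ for every $r'<r$.
\end{lemma}
\begin{proof}
Let $F=\db h$. By \eqref{eq:real} and \eqref{eq:reflect}, $\db\hat h=\hat F$ in $B(0,r)$. The reflection commutes with $\partial_x$, so $\partial_x^j\hat F\in L^s(B(0,r))$ for $j\le m$. The Calder\'on--Zygmund inequality gives $\partial_x^j\hat h\in W^{1,s}_{loc}(B(0,r))$ for $j\le m$. The remaining derivatives are obtained inductively from $h_y=i(h_x-F)$.
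\end{proof}

\begin{thebibliography}{99}

\bibitem{Bethuel}
F.~Bethuel, \emph{Un r\'esultat de r\'egularit\'e pour les solutions de l'\'equation de surfaces \`a courbure moyenne prescrite}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{314} (1992), 1003--1007.

\bibitem{Federer}
H.~Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

\bibitem{Gao-Zhu}
R.~Gao and M.~Zhu, \emph{Existence of disks with prescribed mean curvature and contact angle in arbitrary codimension}, arXiv:2609.28410 (2026).

\bibitem{Grueter}
M.~Gr\"uter, \emph{Conformally invariant variational integrals and the removability of isolated singularities}, Manuscripta Math. \textbf{47} (1984), 85--104.

\bibitem{GHN}
M.~Gr\"uter, S.~Hildebrandt, and J.~C.~C. Nitsche, \emph{Regularity for stationary surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{156} (1986), 119--152.

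\bibitem{Helein}
F.~H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, second ed., Cambridge Tracts in Mathematics, vol. 150, Cambridge University Press, 2002.

\bibitem{Laurain-Petrides}
P.~Laurain and R.~Petrides, \emph{Existence of min-max free boundary disks realizing the width of a manifold}, Adv. Math. \textbf{352} (2019), 326--371.

\bibitem{Mueller-2008}
F.~M\"uller, \emph{On the regularity of $H$-surfaces with free boundaries on a smooth support manifold}, Analysis (Munich) \textbf{28} (2008), 401--419.

\bibitem{Mueller-2020}
F.~M\"uller, \emph{Optimal $C^{1,\frac12}$-regularity of $H$-surfaces with a free boundary}, arXiv:2008.12581 (2020).

\bibitem{Mueller-Schikorra}
F.~M\"uller and A.~Schikorra, \emph{Boundary regularity via Uhlenbeck--Rivi\`ere decomposition}, Analysis (Munich) \textbf{29} (2009), 199--220.

\bibitem{Riviere}
T.~Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. \textbf{168} (2007), 1--22.

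\bibitem{Scheven}
C.~Scheven, \emph{Partial regularity for stationary harmonic maps at a free boundary}, Math. Z. \textbf{253} (2006), 135--157.

\bibitem{Schikorra-frame}
A.~Schikorra, \emph{A remark on gauge transformations and the moving frame method}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 503--515.

\bibitem{Schikorra}
A.~Schikorra, \emph{Boundary regularity for conformally invariant variational problems with Neumann data}, arXiv:1703.10783 (2017).

\bibitem{Seiberg-Witten}
N.~Seiberg and E.~Witten, \emph{String theory and noncommutative geometry}, J. High Energy Phys. (1999), no.~9, Paper 32.

\bibitem{Sharp}
B.~Sharp, \emph{Critical $\bar\partial$ problems in one complex dimension and some remarks on conformally invariant variational problems in two real dimensions}, arXiv:1301.2549 (2013).

\bibitem{Sharp-Topping}
B.~Sharp and P.~Topping, \emph{Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2317--2339.

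\bibitem{Sharp-Zhu}
B.~Sharp and M.~Zhu, \emph{Regularity at the free boundary for Dirac-harmonic maps from surfaces}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art. 27.

\bibitem{Stein}
E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.

\bibitem{Uhlenbeck}
K.~Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. \textbf{83} (1982), 31--42.

\end{thebibliography}

\end{document}
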